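\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\bH}{\mathbf H}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\proof}{\noindent{\em Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Determinants of Toeplitz + Hankel matrices with unrelated
Fisher--Hartwig symbols:\\ a cubic logarithmic law}
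\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotics of $\det(T_n(a)+H_n(b))$ for two unrelated
Fisher--Hartwig symbols, under local conditions at their singularities.
If a singularity of $b$ is stronger than the corresponding one of $a$,
the Fisher--Hartwig form $G^nn^\Omega E$ fails. Each such singularity, or
conjugate pair of singularities, contributes an explicit entire function
evaluated at a power of $n$. The resulting formula is accurate up to a
factor $1+o(1)$, and the logarithm of the new factor grows like
$\log^3(n/\log n)$, with an explicit coefficient. For real symmetric
matrices with $a\ge0$, the formula holds for every nonreal multiple of
the Hankel part, and the cubic law also holds for almost every real
multiple.
\end{abstract}

\section{Introduction}

Let $a_k$ and $b_k$ be the Fourier coefficients of two functions on the
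unit circle $\T$. Determinants of the matrices
\[
T_n(a)+H_n(b)=(a_{j-k}+b_{j+k+1})_{j,k=0}^{n-1}
\]
arise as averages over the orthogonal and symplectic groups and in the
half-plane Ising model. Their asymptotics for singular symbols were
taken up by Basor and Ehrhardt \cite{BE1}, who considered $a=b$ with
jumps. Even symbols were studied in \cite{BE2} and, with general
Fisher--Hartwig singularities, by Deift, Its and Krasovsky \cite{DIK}.
The goal of treating two arbitrary Fisher--Hartwig symbols is stated in
\cite{BE3}, and is reached there for certain pairs in which $b$ is built
from $a$. Distinct smooth symbols are the subject of \cite{GI}, and
constant $a$ with discontinuous $b$ is the subject of \cite{FG,O,GK}.
In all these works the Hankel part is at most as strong as the Toeplitz
part, and the singularities contribute a power of $n$.

Here we drop this balance, and the answer changes its form. For example,
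if $T_n$ is the second difference matrix (with $2$ on the diagonal and
$-1$ next to it) and $H_n$ is the Hilbert matrix, then $\det T_n=n+1$,
whereas
\[
\log\det(T_n+H_n)=\frac{2}{3\pi^2}\log^3\frac{n}{\log n}+O(\log^2n).
\]

We now describe the general result. Let $\tau_1,\dots,\tau_R\in\T$ be
distinct points which include $\pm1$ and form a set closed under
conjugation. Define $r'$ by $\tau_{r'}=\bar\tau_r$. The Toeplitz symbol is
\begin{equation}\label{a}
a(t)=e^{V(t)}\prod_{r=1}^R|t-\tau_r|^{2\alpha_r}u_{\beta_r}(t/\tau_r),
\qquad u_\beta(e^{i\theta})=e^{i\beta(\theta-\pi)},\quad0<\theta<2\pi,
\end{equation}
where $V\in C^\infty(\T)$ is complex valued, $\alpha_r>-1/2$ is real and
$|\Re\beta_r|<1/2$. Of the Hankel symbol we require an asymptotic expansion
\begin{equation}\label{b}
b_{k+1}\simeq\sum_{r=1}^R\tau_r^k\,k^{-1-2\nu_r}\sum_{j\ge0}b_{r,j}k^{-j},
\qquad k\to\infty,
\end{equation}
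with real $\nu_r>-1/2$. Every function like (\ref{a}), with root exponent
$\nu_r$ at $\bar\tau_r$, arbitrary jump parameters and any $C^\infty$
function in place of $e^V$, has such an expansion. The relative strength
of the two symbols is measured by
\[
\kappa_r=\alpha_r+\alpha_{r'}-2\nu_r .
\]
We call $r$ {\em active} if $\kappa_r\ge0$. For active $r$ we may suppose
that $b_{r,0}\ne0$, since otherwise $\nu_r$ can be increased by $1/2$.
Our first condition is the following.
\begin{itemize}
\item[(A)] If $r$ is active, then $\Re\beta_r=0$, $\alpha_{r'}=\alpha_r$
and $\nu_{r'}=\nu_r$.
\end{itemize}
The active indices then fall into {\em orbits} $\om=\{r,r'\}$ with one or
two elements, and we write $\kappa_\om=\kappa_r$. Put
\[
\varrho_r(t)=|t-\tau_r|^{2\alpha_r}u_{i\Im\beta_r}(t/\tau_r),\qquad
c_r=\frac{b_{r,0}}{\Gamma(1+2\nu_r)}\lim_{t\to\tau_r}\frac{\varrho_r(t)}{a(t)},
\]
the first for all $r$ and the second for active $r$. Note that
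$\varrho_r>0$ almost everywhere. If $|\om|=1$, let $c_\om=c_r$ and $J=1$.
If $|\om|=2$, let $c_\om$ be either square root of $c_rc_{r'}$ and
$J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
The second condition excludes a ray of values of $c_r$ or $c_rc_{r'}$.
\begin{itemize}
\item[(B)] $c_\om\notin(-\infty,0]$ if $|\om|=1$, and $c_\om\notin\R$ if
$|\om|=2$.
\end{itemize}

For real $\xi$ define
\[
M_r(\xi)=\frac{\Gamma(\frac12+\nu_r+i\xi)\,
\Gamma(\frac12+\alpha_r+\beta_r-\nu_r-i\xi)}
{\Gamma(\frac12+2\alpha_r-\nu_r-i\xi)},\qquad m_\om=M^*JM,
\]
where $M=\diag(M_r)_{r\in\om}$. If $\kappa=\kappa_\om>0$, let $K_\om$ be
the selfadjoint trace class operator on $L^2(0,\infty)^{|\om|}$ with kernel
\begin{equation}\label{K}
e^{-\kappa(u+u')/2}\,\frac1{2\pi}\int_\R m_\om(\xi)e^{-i\xi(u-u')}\,d\xi,
\end{equation}
and let $D_\om(\lambda)=\det(I+\lambda K_\om)$. The formula to be proved is
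\begin{equation}\label{main}
\det\big(T_n(a)+H_n(b)\big)=e^{nV_0}\,n^{\Omega}
\prod_{\kappa_\om>0}D_\om\big(c_\om n^{\kappa_\om}\big)\cdot\big(E+o(1)\big).
\end{equation}
Here $V_0$ is the mean of $V$, $E$ is a constant, and (with the principal
logarithm)
\[
\Omega=\sum_{r=1}^R(\alpha_r^2-\beta_r^2)+\sum_{\kappa_\om=0}\Omega_\om,
\qquad
\Omega_\om=\frac1{2\pi}\int_\R\log\det\big(I+c_\om m_\om(\xi)\big)\,d\xi .
\]
We also characterize when $E\ne0$. In that case we obtain the cubic law
\begin{equation}\label{cube}
\log\big|\det(T_n(a)+H_n(b))\big|=n\Re V_0+\frac1{6\pi^2}
\Big(\sum_{\kappa_r>0}\kappa_r^2\Big)\log^3\frac n{\log n}+O(\log^2n).
\end{equation}

For comparison, the Fisher--Hartwig theorem (\cite{Eh}, see also
\cite[Theorem 1.1]{DIK}) states that for symbols (\ref{a})
\begin{equation}\label{FH}
\det T_n(a)\sim E_T\,e^{nV_0}n^{\sum_r(\alpha_r^2-\beta_r^2)},\qquad E_T\ne0 .
\end{equation}
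A Hankel singularity thus changes only the constant if $\kappa_r<0$, and
it changes the exponent if $\kappa_r=0$. If $\kappa_r>0$, it produces a
factor which outgrows every power of $n$. This last regime is our main
concern.

For $\alpha_r=\beta_r=0$, the operator $K_\om$ with $|\om|=1$ is one of
the operators with homogeneous kernel studied by Laptev \cite{L}. His
eigenvalue asymptotics give the leading term of $\log D_\om$ in that
case. Cubic growth of the logarithm of a Fredholm determinant is also
known from Fermi gas models \cite{MP}.

We do not evaluate $E$, which is not known in closed form even for
general smooth symbols. Nor do we treat complex root exponents, or
pairs which violate (A) or (B), apart from the almost everywhere
statement of Theorem \ref{real}. In particular, the explicit formulas of
\cite{BE1} for complex jumps are not special cases of (\ref{main}).

The sections are arranged as follows. Section 2 collects facts about
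stability and about polynomials in weighted spaces. Section 3 contains a
localization theorem. The usual trace class arguments do not apply
directly there, because the Hankel part is unbounded relative to the
Toeplitz part. We get around this by a polynomial change of variables
which moves each singularity to its own copy of the circle. In Section 4
the local determinants are identified with $D_\om$ or with a power of
$n$. Section 5 gives the growth of $D_\om$ and the main theorem.
Section 6 treats real symbols and some examples.

\section{Operator theoretic preliminaries}

Sesquilinear forms are linear in the first argument, and $B[f]=B(f,f)$.
We write $f\asymp g$ if each of $f,g$ is at most a constant times the
other, and we use the same notation for nonnegative operators.

Let $P_n$ be increasing finite rank orthogonal projections which tend
strongly to $I$. Operators on the range of $P_n$, and their inverses,
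are extended by zero. A sequence of such operators is {\em stable} if the
inverses exist and are uniformly bounded for large $n$. The next facts
are standard (see \cite[Section 2]{BE1} and \cite{BS}).

\begin{lemma}\label{std}
\begin{itemize}
\item[(a)] If $A_n$ is stable and $A_n$, $A_n^*$ converge strongly, then
$A_n^{-1}$ converges strongly.
\item[(b)] If $X_n$ converges in trace norm and $A_n$, $C_n^*$ converge
strongly, then $A_nX_nC_n$ converges in trace norm.
\item[(c)] If $Z_n$ converges in trace norm, then $\det(I+Z_n)$ converges.
The limit is nonzero if and only if $I+Z_n$ is stable.
\item[(d)] If two bounded operators differ by a trace class operator and
both have stable finite sections, then the quotient of the determinants
of these sections has a nonzero limit.
\end{itemize}
\end{lemma}

Condition (B) enters through the following inequality.

\begin{lemma}\label{infsup}
Let $B_1,B_2$ be nonnegative Hermitian forms on a vector space and put
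$\tn f^2=B_1[f]+B_2[f]$. Let $J$ be a linear involution which preserves
$B_2$ and satisfies $\tn{Jf}\le C_0\tn f$. Assume that $J=I$ and
$c\notin(-\infty,0]$, or that $c\notin\R$. Then the form
$B(f,g)=B_1(f,g)+cB_2(Jf,g)$ satisfies
\[
\tn f^2\le C\big(|B(f,f)|+|B(f,Jf)|\big),
\]
where $C$ depends only on $c$ and $C_0$.
\end{lemma}
\proof
The first case is clear. In the second, $B_2(Jf,f)$ is real. Taking the
imaginary part of $\bar cB(f,f)$ gives $B_1[f]\le C|B(f,f)|$. Moreover,
\[
|c|\,B_2[f]\le|B(f,Jf)|+C_0B_1[f]^{1/2}\tn f .
\]
Now combine the two estimates.
\qed

Let $\cP_n$ be the space of polynomials $p=\sum p_kt^k$ of degree less
than $n$, and let $dm$ be normalized Lebesgue measure on $\T$. The matrices
$T_n(a)$ and $H_n(b)$ are those of the forms
\[
\int ap\bar q\,dm\qquad\mbox{and}\qquad
H_b(p,q)=\sum_{j,k}b_{j+k+1}p_k\bar q_j
\]
on $\cP_n$. We call $T_n(a)+H_n(b)$ stable if the operators which represent
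this form on $\cP_n\subset L^2(|a|)$ are a stable sequence.

For a weight $w\asymp\prod_r|t-\tau_r|^{2\alpha_r}$, let $\cH(w)$ be the
closure of the polynomials in $L^2(w)$. The norm of $p$ in $\cH(w)$ is
comparable to the $H^2$ norm of $p\prod_r(1-t/\tau_r)^{\alpha_r}$. Hence,
for $0\le x<1$ and some $A$,
\begin{equation}\label{pt}
|p(\tau_rx)|\le C(1-x)^{-\alpha_r-1/2}\|p\|,\qquad|p_k|\le C(1+k)^A\|p\| .
\end{equation}
The same reasoning applies to $t^{-n}p$, which is a polynomial in $1/t$.
Therefore, for each fixed $i\ge1$, there is an $f\in L^2(w)$ independent
of $n$ with
\begin{equation}\label{top}
p_{n-i}=\ip p{t^nf}\qquad\mbox{for all }p\in\cP_n .
\end{equation}
We refer to these functionals as {\em top coefficients}.

\begin{lemma}\label{Tstab}
For $a$ as in (\ref{a}), the sequence $T_n(a)$ is stable.
\end{lemma}
\proof
Let $\varphi=a/|a|$. Its jump parameters are $\Re\beta_r$, so the Toeplitz
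operator $T(\varphi)$ is invertible on $H^2$ \cite{BS}. If the lemma
fails, then along a subsequence there are unit vectors $p^{(n)}\in\cP_n$
such that $q\mapsto\ip{\varphi p^{(n)}}q$ tends to zero in the dual norm
of $\cP_n$. Multiplication by the outer function of modulus $|a|^{1/2}$
maps $\cH(|a|)$ onto $H^2$, and it maps every weak limit point of
$p^{(n)}$ into $\ker T(\varphi)=\{0\}$. Thus each fixed coefficient of
$p^{(n)}$ tends to zero. Applying this to $t^{n-1}p^{(n)}(1/t)$ and
$a(1/t)$ shows that each top coefficient tends to zero as well.

The jumps of $\arg\varphi$ are smaller than $\pi$. By a partition of unity
and uniform approximation, there is a trigonometric polynomial $v$ with
$\Re(\varphi\bar v)\ge1$. By the above, $vp^{(n)}$ differs by $o(1)$ from
some $q^{(n)}\in\cP_n$. Then $\Re\ip{\varphi p^{(n)}}{q^{(n)}}\ge1-o(1)$,
a contradiction.
\qed

The last lemma of this section concerns a measure on the circle together
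with a radius. For the asymptotics of polynomials orthogonal with
respect to such measures, see \cite{NVY}.

\begin{lemma}\label{HS}
Let $\mu$ be the sum of $w\,dm$ and the measure $s^{2\nu}ds$ placed at
the points $z=1-s$, $0<s<1$, where $\nu>-1/2$. Then
$p\mapsto s^{1/2}p(1-s)$ is a Hilbert--Schmidt map from the closure of the
polynomials in $L^2(\mu)$ to $L^2((0,1),s^{2\nu}ds)$.
\end{lemma}
\proof
Let $X_n$ represent the form $\int(1-|z|^2)p\bar q\,d\mu$ on
$\cP_n\subset L^2(\mu)$, so that $0\le X_n\le I$. Then $\det(I-X_n)$ is
the Gram determinant of $z,\dots,z^n$ divided by that of
$1,\dots,z^{n-1}$. By Szeg\H o's inequality,
\[
e^{-\tr X_n}\ge\det(I-X_n)=
\frac{\operatorname{dist}^2(z^n,\cP_n)}{\operatorname{dist}^2(1,z\cP_n)}
\ge\frac{\exp\int\log w\,dm}{\mu(\C)} .
\]
Hence $\tr X_n$ is bounded. It remains to note that $1-(1-s)^2\ge s$.
\qed

\section{The localization theorem}

From now on we assume (A) and (B), and we put
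\[
Q_n=\det\big(T_n(a)+H_n(b)\big)/\det T_n(a).
\]
For an orbit $\om$ with common exponents $\alpha,\nu$, define on
$\cP_n^{|\om|}$ the forms
\begin{align*}
B_1(p,q)&=\sum_{r\in\om}\int p_r\bar q_r\,|t-1|^{2\alpha}u_{\beta_r}\,dm,\\
B_2(p,q)&=\sum_{r\in\om}\int_0^1p_r(1-s)\overline{q_r(1-s)}\,s^{2\nu}ds .
\end{align*}
Here and below, the subscript $r$ denotes a component of a vector. The
local determinant is
\[
Q_n^\om=\det\big(B_1+c_\om B_2(J\cdot,\cdot)\big)/\det B_1 .
\]
We will show that $Q_n/\prod_\om Q_n^\om$ converges.

By (\ref{b}) and Euler's beta integral, we can write
$b_{k+1}=\sum_r\tau_r^k\int_0^1x^kw_r(x)\,dx$ up to an error which decays
like any prescribed power of $k$. Here $(1-x)^{-2\nu_r}w_r(x)$ is a
polynomial with value $b_{r,0}/\Gamma(1+2\nu_r)$ at $x=1$. An integral or
sum of rank one forms is of trace class if their norms are integrable.
So if the prescribed power is large, (\ref{pt}) shows that for
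$0<\ep<1/2$
\begin{equation}\label{Hb}
H_b(p,q)=\sum_{r\ \rm active}\int_{1-\ep}^1p(\tau_rx)\overline{q(\tau_{r'}x)}
\,w_r(x)\,dx+X(p,q),
\end{equation}
with $X$ of trace class on $\cH(|a|)$. The inactive indices are absorbed
in $X$ because $(1-x)^{-1-\kappa_r}$ is integrable for them.

Let $A_0=\frac12+\max|\alpha_r|$. Fix integers $N_0>\max(0,\kappa_1,\dots,
\kappa_R)$ and $N\ge N_0+2A_0$, and put $\chi(t)=\prod_r(t-\tau_r)^N$. For
active $r$, the function $\varrho_r/a$ is smooth near $\tau_r$, and we
choose a polynomial $g_r$ with
\[
g_ra/\varrho_r=1+O(|t-\tau_r|^N).
\]
For inactive $r$ we put $g_r=1$.

Let $\Lambda=\diag(\varrho_1,\dots,\varrho_R)$ and
$\cH=\bigoplus_r\cH(\varrho_r)\subset L^2(\Lambda)$. Let $P_n$ be the
orthogonal projection of $L^2(\Lambda)$ onto $\cP_n^R$. Denote by $\bH_n$
the operator on $\cP_n^R\subset\cH$ which represents
\[
\bH(p,q)=\sum_{r\ \rm active}\int_{1-\ep}^1p_r(\tau_rx)
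\overline{q_{r'}(\tau_{r'}x)}\,g_r(\tau_rx)w_r(x)\,dx,
\]
and put
\[
A_n=I+\bH_n,\qquad Y_n=I-A_n^{-1}=A_n^{-1}\bH_n .
\]
In general $\bH_n$ is not uniformly bounded, but we will see that $Y_n$ is.

\begin{lemma}\label{model}
If $\ep$ is small, then $A_n$ is stable, $A_n^{-1}$ converges strongly,
and $\det A_n/\prod_\om Q_n^\om$ has a nonzero limit. Moreover,
\begin{equation}\label{far}
Y_nP_n(t^nf)\to0\qquad\mbox{for every }f\in L^2(\Lambda).
\end{equation}
\end{lemma}
\proof
The operator $A_n$ is the identity on the inactive components, and on the
others it is a direct sum over the orbits. For one orbit, replace
$p_r(t)$ by $p_r(\tau_rt)$ and put $x=1-s$. We have
$g_r(\tau_rx)w_r(x)=s^{2\nu}(c_r+O(s))$. After a similarity by a constant
diagonal matrix, the form of $A_n$ therefore becomes
\begin{equation}\label{form}
B_1(p,q)+\int_0^\ep\ip{C(s)p(1-s)}{q(1-s)}\,s^{2\nu}ds,\qquad
C(s)=c_\om J+O(s).
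\end{equation}
Let $\mathcal E$ be the completion of the polynomials with respect to
$B_1+B_2$. By (\ref{pt}), cutting off $B_2$ at $\ep$ gives an equivalent
norm. The weights in $B_1$ are comparable, so Lemma \ref{infsup} applies
to $B_1$ and the truncated $B_2$, with a constant independent of $\ep$.
For small $\ep$ the term $O(s)$ is then a small perturbation, and
(\ref{form}) has stable finite sections in $\mathcal E$.

The norm of $\mathcal E$ dominates that of $\cH$. Hence $A_n^{-1}$ is
uniformly bounded on $\cH$ and, by Lemma \ref{std}(a) in $\mathcal E$, it
converges strongly. The form $B_1+c_\om B_2(J\cdot,\cdot)$ also has
stable finite sections in $\mathcal E$. By Lemma \ref{HS} it differs from
(\ref{form}) by a trace class form. Lemma \ref{std}(d) now gives the
assertion about the determinants.

To prove (\ref{far}), note that $t^{-n}P_n(t^nf)$ is the projection of $f$
onto the vector polynomials spanned by $t^{-1},\dots,t^{-n}$. It
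therefore converges to an element of the closed span of the negative
powers. The Laurent polynomials $v$ in this span which are divisible by
$\chi$ are dense in it, because $(1-\tau_r/t)/(1-y\tau_r/t)\to1$ boundedly
almost everywhere as $y\uparrow1$. For such $v$, (\ref{pt}) gives
\[
\|\bH_n(t^nv)\|\le C\sum_r\int_0^1x^n(1-x)^{N-A_0+2\nu_r}dx\to0 .
\]
Since $A_n^{-1}$ and $Y_n$ are uniformly bounded, (\ref{far}) follows.
\qed

We fix such an $\ep$. The next lemma carries the original problem over to
the space $\cH$.

\begin{lemma}\label{change}
For large $n$ there are operators $\delta_n$ and $X_n$ on
$\cP_n^R\subset\cH$ such that
\[
Q_n=\det(A_n+\delta_n+X_n)/\det(I+\delta_n)
\]
and the following holds.
\begin{itemize}
\item[(a)] $I+\delta_n$ is stable, and $A_n+\delta_n+X_n$ is stable if and
only if $T_n(a)+H_n(b)$ is.
\item[(b)] $X_n$ converges in trace norm.
\item[(c)] $\delta_n=P_n\Xi P_n+\sum_i\ell_{n,i}(\cdot)P_n(t^nf_i)$. The
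sum is finite, the $f_i\in L^2(\Lambda)$ are fixed, and the functionals
$\ell_{n,i}$ are uniformly bounded and tend to zero pointwise. The
operator $\Xi$ is bounded on $L^2(\Lambda)$. For active $r$, its $r$-th
row is $(t-\tau_r)^{N_0}$ times a bounded operator from $L^2(\Lambda)$ to
$L^2(\varrho_r)$.
\end{itemize}
\end{lemma}
\proof
Let $e_1,\dots,e_R$ be the standard basis of $\C^R$. Choose
$U\in SL_R(\C[t])$ such that, for every $r$ and modulo $(t-\tau_r)^N$, its
first row is $g_re_r^T$ and its $r$-th column is $g_re_1$. This is
possible for the following reason. Since $R\ge2$ and $g_r(\tau_r)\ne0$,
a matrix of determinant one with these properties exists over each local
ring $\C[t]/(t-\tau_r)^N$. Over a finite product of local rings, every
matrix of determinant one is a product of elementary matrices, and these
lift to $\C[t]$. Choose $U^\sharp$ in the same way, with all $g_r$
replaced by $1$.

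Put $\mathbf a=\diag(a,1,\dots,1)$ and $\Lambda'=\diag(|a|,1,\dots,1)$.
Consider the matrix $(\Lambda')^{1/2}U\Lambda^{-1/2}$ near $\tau_r$. Up to
$O(|t-\tau_r|^{N_0})$, its $(1,r)$ entry is $g_r(|a|/\varrho_r)^{1/2}$ and
the other entries of its first row and $r$-th column vanish. All of its
entries are bounded, and its determinant is bounded away from zero. The
analogous statements hold for $U^\sharp$. So $U$ and $U^\sharp$ are
isomorphisms from $L^2(\Lambda)$ to $L^2(\Lambda')$, and
\[
\Xi=\Lambda^{-1}(U^\sharp)^*\mathbf aU-I
\]
is bounded on $L^2(\Lambda)$. For active $r$, the choice of $g_r$ shows
that the $r$-th row of $\Lambda^{1/2}\Xi\Lambda^{-1/2}$ is
$O(|t-\tau_r|^{N_0})$. This is the property of $\Xi$ stated in (c).

For $p\in\cP_n^R$, let $\Theta_np$ be the remainder of $Up$ upon division
by the polynomial $t^{n-\deg\chi}\chi$ of degree $n$. The quotient depends
only on a fixed number of top coefficients of $p$. Thus
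\begin{equation}\label{Theta}
\Theta_np=Up-\sum_i(\mbox{a top coefficient of }p)\,t^nh_i,
\end{equation}
where the $h_i$ are finitely many fixed vector Laurent polynomials
divisible by $\chi$. The map $\Theta_n$ is a bijection of $\cP_n^R$, and
its inverse is obtained in the same way from the polynomial matrix
$U^{-1}$. By (\ref{top}), $\Theta_n$ and $\Theta_n^{-1}$ are uniformly
bounded between the norms of $L^2(\Lambda)$ and $L^2(\Lambda')$. Define
$\Theta_n^\sharp$ likewise from $U^\sharp$.

Let $I+\delta_n$ and $\bH_n+X_n$ represent the forms
\[
\int\ip{\mathbf a\Theta_np}{\Theta_n^\sharp q}\,dm\qquad\mbox{and}\qquad
H_b\big((\Theta_np)_1,(\Theta_n^\sharp q)_1\big).
\]
We have merely added $R-1$ identity blocks to the original matrices and
changed bases. This gives the formula for $Q_n$ and, with Lemma
\ref{Tstab}, assertion (a).

Insert (\ref{Theta}) and its analogue for $\Theta_n^\sharp$ into the first
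form. The principal term gives $I+P_n\Xi P_n$. The other terms have the
shape stated in (c), by (\ref{top}) and the Riemann--Lebesgue lemma.

For (b) we use (\ref{Hb}). The adjoints of $\Theta_nP_n$ and
$\Theta_n^\sharp P_n$ converge strongly, so the contribution of $X$
converges in trace norm. For $1-\ep<x<1$, the functional
$p\mapsto(\Theta_np)_1(\tau_rx)$ equals $g_r(\tau_rx)p_r(\tau_rx)$ plus a
remainder. By (\ref{pt}) and (\ref{Theta}), this remainder has norm
$O((1-x)^{N-A_0})$ uniformly in $n$. Composed with $P_n$, it converges in
norm for each $x$. The same holds for $\Theta_n^\sharp$, with $1$ in place
of $g_r$. The product of the two main terms gives $\bH_n$. The other
products converge in trace norm by dominated convergence, since
$N\ge2A_0$.
\qed

\begin{theorem}\label{loc}
The quotient $Q_n/\prod_\om Q_n^\om$ has a finite limit. The limit is
nonzero if and only if $T_n(a)+H_n(b)$ is stable.
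\end{theorem}
\proof
By Lemma \ref{change}, $Q_n/\det A_n=\det(I+Z_n)$, where
\[
I+Z_n=(I+\delta_n)^{-1}A_n^{-1}(A_n+\delta_n+X_n),\quad
Z_n=(I+\delta_n)^{-1}\big(A_n^{-1}X_n-Y_n\delta_n\big).
\]
By part (c) of that lemma, $\delta_n$ and $\delta_n^*$ converge strongly.
Hence so does $(I+\delta_n)^{-1}$. To prove that $Z_n$ converges in trace
norm, it therefore suffices to treat $Y_n\delta_n$. The finite sum in
$\delta_n$ contributes $o(1)$ by (\ref{far}). Since $Y_n$ vanishes on the
inactive components, we are left with operators
\[
Y_nP_n\chi_rBP_n,\qquad\chi_r=(t-\tau_r)^{N_0},
\]
where $r$ is active and $B:L^2(\Lambda)\to L^2(\varrho_r)$ is bounded.

Let $k_{n,j}\in\cP_n\subset\cH(\varrho_r)$ represent the $j$-th coefficient
functional. If $N_0\le j<n-N_0$, then $\bar\chi_rt^j\in\cP_{n-N_0}$.
Consequently, for $h\in L^2(\varrho_r)$,
\[
P_n\chi_rh=\chi_rP_{n-N_0}h+
\Big(\sum_{0\le j<N_0}+\sum_{n-N_0\le j<n}\Big)
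\ip h{(I-P_{n-N_0})\bar\chi_rt^j}\,k_{n,j}.
\]
We put $h=BP_np$, apply $Y_n$, and consider the three parts in turn.
\begin{itemize}
\item The first part is $A_n^{-1}P_n\bH^\chi P_{n-N_0}BP_n$, where
$\bH^\chi$ represents the form $(h,q)\mapsto\bH(\chi_rhe_r,q)$ on
$\cH(\varrho_r)\times\cH$. This operator is of trace class by (\ref{pt}),
because $N_0>\kappa_r$. So Lemma \ref{std}(b) applies.
\item For $j<N_0$, both the vector $Y_nk_{n,j}$ and the functional in
front of it converge in norm.
\item For $j\ge n-N_0$, the functional is uniformly bounded, and
$Y_nk_{n,j}\to0$ by (\ref{top}) and (\ref{far}).
\end{itemize}
Thus $Z_n$ converges in trace norm.

Put $S_n=A_n+\delta_n+X_n$. If $I+Z_n$ is stable, then so is $S_n$, since
$S_n^{-1}=(I+Z_n)^{-1}(I+\delta_n)^{-1}A_n^{-1}$. The converse follows
from
\[
(I+Z_n)^{-1}=\big(I-S_n^{-1}(\delta_n+X_n)\big)(I+\delta_n).
\]
Lemmas \ref{std}(c), \ref{model} and \ref{change}(a) complete the proof.
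\qed

\section{Symbols with one singularity or one conjugate pair}

We now fix an orbit and write $\alpha,\nu,\kappa,c$ for its parameters,
so that $\kappa=2(\alpha-\nu)\ge0$. Let
$\cL=L^2((0,\infty),s^{2\nu}ds)$, and let $f\otimes f$ denote the operator
$g\mapsto\ip gff$.

Consider first a single index $r\in\om$, and put $\gamma=\alpha+\beta_r$
and $\sigma=|\Gamma(1+\gamma)|/\Gamma(1+2\alpha)$. The orthonormal
polynomials for the weight $|t-1|^{2\alpha}u_{\beta_r}(t)$ are, with
$s=1-t$,
\[
\phi_k=\sigma\Big(\frac{\Gamma(k+1+2\alpha)}{k!}\Big)^{1/2}\psi_k,\qquad
\psi_k(s)={}_2F_1(-k,\gamma+1;2\alpha+1;s).
\]
See \cite{As}; this is checked by integrating against $(1-1/t)^j$ and using
the Chu--Vandermonde sum. We regard $\phi_k$ and $\psi_k$ as elements of
$\cL$ which vanish for $s>1$. Their continuous counterparts are
\[
\Phi_y=\sigma y^\alpha\Psi_y,\qquad\Psi_y(s)=\Psi(ys),\qquad
\Psi(z)={}_1F_1(\gamma+1;2\alpha+1;-z).
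\]
Comparing power series in $s$ gives
\begin{equation}\label{pois}
e^y\Psi_y(s)=\sum_{k\ge0}\psi_k(s)\frac{y^k}{k!},\qquad0<s<1 .
\end{equation}
By the standard asymptotics of Kummer's function,
\[
|\Psi(z)|\le C(1+|z|)^Ae^{\max(0,-\Re z)}
\]
for all $z$ and some $A$, and $|\Psi(z)|\le C(1+|z|)^{-\alpha-1}$ for
$|\arg z|\le\pi/3$. For $y$ in this sector it follows that
\begin{equation}\label{size}
\|\Psi_y\|\le C|y|^{-\nu-1/2},\qquad\|1_{s>1}\Psi_y\|\le C|y|^{-\alpha-1}.
\end{equation}

Put $y_0=0$ if $\kappa>0$ and $y_0=1$ if $\kappa=0$. Define the
nonnegative trace class operators
\[
G_n=\sum_{k<n}\phi_k\otimes\phi_k,\qquad
\cG_n=\int_{y_0}^n\Phi_y\otimes\Phi_y\,dy .
\]
Then $G_n-\cG_n=\sum_{k<n}\Delta_k$, where
\[
\Delta_k=\phi_k\otimes\phi_k-\int_{[k,k+1]\cap[y_0,\infty)}
\Phi_y\otimes\Phi_y\,dy
\]
does not depend on $n$. The operators $\Delta_k$ need not be small, but
they are small relative to $I+\cG_n$. The second half of the next proof
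is a form of analytic depoissonization \cite{JS}.

\begin{lemma}\label{rel}
There is a $k_0$ such that, for $k_0\le k<n$,
\[
\big\|(I+\cG_n)^{-1/2}\Delta_k(I+\cG_n)^{-1/2}\big\|_1\le Ck^{-5/4}\log k .
\]
Moreover, $I+G_n\asymp I+\cG_n$ uniformly in $n$.
\end{lemma}
\proof
Write $\|f\|_n=\|(I+\cG_n)^{-1/2}f\|\le\|f\|$. For a unit vector $v$,
consider
\[
F(y)=k^{\alpha+1/2}\ip{(I+\cG_n)^{-1/2}\Psi_y}v .
\]
By (\ref{size}), $F$ is analytic and $O(k^{\kappa/2})$ in the disc
$|y-3k/4|\le k/2$. By the definition of $\cG_n$, its mean square over
$[k/2,k]$ is $O(1)$. On the disc $|y-3k/4|\le3k/8$, the function $F$
differs by $O(1)$ from its Taylor polynomial of a suitable degree
$d=O(\log k)$.

A polynomial of degree $d$ with mean square $O(1)$ on an interval of
length one is $O(d\,e^{Cd\sqrt\eta})$ at distance $\eta\le1$ from the
interval. This is seen by expanding it in Legendre polynomials. Hence
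$F=O(\log k)$ for $|y-k|\le k/\log^2k$, and $F'=O(k^{-1}\log^3k)$ on the
disc of half this radius. Taking the supremum over $v$, we get for
$|y-k|\le k^{2/3}$
\begin{equation}\label{markov}
\|\Psi_y\|_n\le Ck^{-\alpha-1/2}\log k,\qquad
\|\Psi_y-\Psi_k\|_n\le Ck^{-\alpha-3/4}.
\end{equation}

Cauchy's formula applied to (\ref{pois}) gives
\[
\psi_k=\int_{-\pi}^\pi1_{s<1}\Psi_{ke^{i\theta}}\,\pi_k(\theta)\,d\theta,
\qquad\pi_k(\theta)=\frac{k!}{2\pi k^k}\exp(ke^{i\theta}-ik\theta).
\]
Here $\int\pi_k=1$ and $|\pi_k(\theta)|\le C\sqrt k\,e^{-k(1-\cos\theta)}$,
so that $\int|\pi_k|=O(1)$. For $|\theta|\ge k^{-1/3}$, both $\pi_k$ and
the integrand are at most $Ck^{A+1/2}e^{-k\min(1,1-\cos\theta)}$, which is
smaller than any power of $1/k$. For the remaining $\theta$, we remove the
factor $1_{s<1}$ by means of (\ref{size}) and apply (\ref{markov}). This
gives $\|\psi_k-\Psi_k\|_n\le Ck^{-\alpha-3/4}$.

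Since $\Gamma(k+1+2\alpha)/k!=k^{2\alpha}(1+O(1/k))$, we obtain for
$k\le y\le k+1$
\[
\|\Phi_y\|_n\le Ck^{-1/2}\log k,\qquad\|\phi_k-\Phi_y\|_n\le Ck^{-3/4}.
\]
The first assertion follows. If $k_1$ is large, it implies
\[
\pm\sum_{k_1\le k<n}\Delta_k\le\tfrac12(I+\cG_n).
\]
The finitely many remaining $\Delta_k$ are bounded operators. This proves
the second assertion.
\qed

If $|\om|=2$, we mark the operators which belong to the index $r$ by a
superscript. The number $\ip{G_n^{(r)}f}f$ is the squared norm of the
functional $p\mapsto\int_0^1p(1-s)\overline{f(s)}s^{2\nu}ds$ on $\cP_n$,
taken with respect to the weight of $r$. The two weights are comparable,
so $G_n^{(r)}\asymp G_n^{(r')}$. By Lemma \ref{rel},
\begin{equation}\label{comp}
I+\cG_n^{(r)}\asymp I+\cG_n^{(r')}\qquad\mbox{uniformly in }n .
\end{equation}
In what follows, $G_n$, $\cG_n$ and $\Delta_k$ denote the direct sums over
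$r\in\om$.

\begin{theorem}\label{local}
There is a constant $E_\om\ne0$ such that, as $n\to\infty$,
\[
Q_n^\om\sim E_\om D_\om(cn^\kappa)\quad\mbox{if }\kappa>0,\qquad\quad
Q_n^\om\sim E_\om n^{\Omega_\om}\quad\mbox{if }\kappa=0 .
\]
\end{theorem}
\proof
The identity $\det(I+AB)=\det(I+BA)$ gives $Q_n^\om=\det(I+cJG_n)$. We
first show that
\begin{equation}\label{ratio}
\frac{\det(I+cJG_n)}{\det(I+cJ\cG_n)}
=\det\Big(I+W_n\sum_{k<n}\Delta_k\Big),\qquad W_n=(c^{-1}J+\cG_n)^{-1},
\end{equation}
has a nonzero limit.

Apply Lemma \ref{infsup} with $c^{-1}$ in place of $c$, with the inner
product of $\cL^{|\om|}$ as $B_2$, and with the form of $\cG_n$ as $B_1$.
This is permitted by (\ref{comp}). It follows that $W_n$ exists and that
$(I+\cG_n)^{1/2}W_n(I+\cG_n)^{1/2}$ is uniformly bounded. By Lemma
\ref{rel}, the same holds with $(c^{-1}J+G_n)^{-1}$ in place of $W_n$.
Thus, after conjugation by $(I+\cG_n)^{1/2}$, the operator on the right of
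(\ref{ratio}) has a uniformly bounded inverse, and it differs from $I$ by
an operator of uniformly bounded trace norm. So (\ref{ratio}) stays away
from zero. By Lemma \ref{rel} again, omitting the terms with $k\ge k_1$
changes (\ref{ratio}) by an amount which tends to zero as $k_1\to\infty$,
uniformly in $n$.

It therefore suffices to prove that $\det(I+W_n\Delta)$ converges for a
fixed trace class operator $\Delta$. Writing $\Delta$ as a product of two
Hilbert--Schmidt operators, we see that weak convergence of $W_n$ is
enough. The forms of $\cG_n$ increase to a form $\cG_\infty$. Let
$\mathcal D$ be the space on which it is finite. By (\ref{comp}),
$\mathcal D$ is invariant under $J$, and Lemma \ref{infsup} applies to
$\cG_\infty$.

For fixed $v$, the vectors $f_n=W_nv$ have bounded $\ip{(I+\cG_n)f_n}{f_n}$.
Hence every weak limit point $f$ lies in $\mathcal D$. For
$g\in\mathcal D$ and $j\le n$,
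\[
|\ip{(\cG_n-\cG_j)f_n}g|\le C\big(\cG_\infty[g]-\ip{\cG_jg}g\big)^{1/2}.
\]
Letting $n\to\infty$ along the subsequence and then $j\to\infty$, we find
\[
c^{-1}\ip{Jf}g+\cG_\infty(f,g)=\ip vg\qquad\mbox{for all }g\in\mathcal D .
\]
By Lemma \ref{infsup} this determines $f$. So $W_n$ converges weakly, and
(\ref{ratio}) has a nonzero limit.

It remains to identify the denominator. Write $\cG_n=SS^*$, where $S$ acts
in each component by $Sf=\int_{y_0}^n\Phi_yf(y)\,dy$. Then
$\det(I+cJ\cG_n)=\det(I+cS^*JS)$. Make the unitary changes of variables
$y=ne^{-u}$ and $s=e^v/n$. They turn $S$ into multiplication by
$n^{\kappa/2}e^{-\kappa u/2}$, followed by convolution with
$h(v)=\sigma e^{(\nu+1/2)v}\Psi(e^v)$. The Mellin transform of Kummer's
function is
\[
\int_0^\infty x^{z-1}\Psi(x)\,dx=
\frac{\Gamma(z)\Gamma(\gamma+1-z)\Gamma(2\alpha+1)}
{\Gamma(\gamma+1)\Gamma(2\alpha+1-z)},\qquad0<\Re z<\alpha+1 .
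\]
It shows that $\int h(v)e^{i\xi v}dv$ is a unimodular constant times
$M_r(\xi)$. Hence $S^*JS$ is unitarily equivalent to $n^\kappa$ times the
operator with kernel (\ref{K}) on the interval $0<u<\log(n/y_0)$.

If $\kappa>0$, this gives $D_\om(cn^\kappa)$. If $\kappa=0$, we have the
Wiener--Hopf operator $W_L(m_\om)$ truncated to $(0,L)$, with $L=\log n$.
We use Kac's theorem in its matrix form \cite{K,W}: if $m$ is a Hermitian
matrix Schwartz function, and if $f$ is analytic near a closed interval
containing $0$ and the spectra of all $m(\xi)$, with $f(0)=0$, then
\[
\tr f(W_L(m))=\frac L{2\pi}\int_\R\tr f(m(\xi))\,d\xi+{\rm const}+o(1).
\]
By (B) this applies to $f(x)=\log(1+cx)$, which finishes the proof.
\qed

\section{Growth of the local factors and the main theorem}

Let $\kappa=\kappa_\om>0$. If $|\om|=1$, then after a Fourier transform
$K_\om$ has the same nonzero eigenvalues as the operator with kernel
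$M_r(\xi)\overline{M_r(\xi')}/\big(2\pi(\kappa-i(\xi-\xi'))\big)$. Cauchy's
determinant formula then gives
\begin{equation}\label{series}
D_\om(\lambda)=\sum_{d\ge0}\frac1{d!}\Big(\frac\lambda{2\pi\kappa}\Big)^d
\int_{\R^d}\prod_{j<k}\frac{(\xi_j-\xi_k)^2}{(\xi_j-\xi_k)^2+\kappa^2}
\prod_{j=1}^d|M_r(\xi_j)|^2\,d\xi_j .
\end{equation}
Integrals with this interaction occur in \cite{KKN}. To find the growth of
$D_\om$ we use an extremal problem instead.

\begin{proposition}\label{growth}
The nonzero eigenvalues of $K_\om$ are $\mu_j$ if $|\om|=1$ and $\pm\mu_j$
if $|\om|=2$, where $\mu_j>0$. As $\lambda=e^\ell\to\infty$,
\begin{gather}
\sum_j\log(1+\lambda\mu_j)=\frac{\ell^3}{6\pi^2\kappa}
-\frac{\ell^2\log\ell}{2\pi^2}+O(\ell^2),\label{g1}\\
\sum_j\min(1,\lambda\mu_j)=O(\ell^2),\qquad
\sum_j\min\big(\lambda\mu_j,(\lambda\mu_j)^{-1}\big)=O(\ell).\label{g2}
\end{gather}
\end{proposition}
\proof
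These estimates are unaffected if the $\mu_j$ are multiplied by factors
bounded above and below. Suppose that $|\om|=2$. A dilation of $\cL$ takes
$\cG_n^{(r)}$ to $n^\kappa\cG_1^{(r)}$ for both indices. Letting
$n\to\infty$ in (\ref{comp}) therefore gives
$\cG_1^{(r)}\asymp\cG_1^{(r')}$. The operator $K_\om$ is off-diagonal, and
the $\mu_j^2$ are the eigenvalues of $\cG_1^{(r)}\cG_1^{(r')}$. So the
$\mu_j$ are comparable to the eigenvalues of $\cG_1^{(r)}$, that is, of
the scalar operator (\ref{K}) with symbol $|M_r|^2$. By Stirling's formula,
\[
|M_r(\xi)|^2\asymp m_0(\xi):=(1+|\xi|)^{-\kappa}e^{-\pi|\xi|}.
\]
In both cases it thus suffices to treat the scalar operator $K_0$ with
symbol $m_0$.

Put $F(\ell)=\log\det(I+e^\ell K_0)$ and $w=e^\ell m_0$. The compression of
$e^\ell K_0$ to $(x,\infty)$ is a translate of $e^{\ell-\kappa x}K_0$.
Differentiating in $x$ at $x=0$ shows that $\kappa F'(\ell)$ is the value
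at $(0,0)$ of the kernel of $e^\ell K_0(I+e^\ell K_0)^{-1}$. Completing the
square, we see that this value is the minimum of
$\|\varphi\|^2+e^\ell K_0[\delta+\varphi]$ over $\varphi\in L^2(0,\infty)$,
where $\delta$ is the unit mass at $0$. In terms of
$\Phi(\xi)=1+\int_0^\infty e^{i\xi u}\varphi(u)\,du$ this reads
\begin{equation}\label{ext}
2\pi\kappa F'(\ell)=\min_{\Phi\in1+H^2}\int_\R
\Big(|\Phi(\xi)-1|^2+w(\xi)\,|\Phi(\xi+i\kappa/2)|^2\Big)d\xi,
\end{equation}
where $H^2$ is now the Hardy space of the upper half-plane. Let
$f=\max(\log w,0)$. We claim that (\ref{ext}) equals $\int f+O(\ell)$.
Recall that functions in $H^1$ have integral zero over $\R$.

For the lower bound, put $\Phi_1=\Phi(\cdot+i\kappa/2)$, so that
$\|\Phi-1\|_2\ge\|\Phi_1-1\|_2$. Take $h\in H^2$ with $2\Re h=\log(1+w)$.
As in the classical Szeg\H o--Krein argument,
\[
|\Phi_1-1|^2+w|\Phi_1|^2-|e^h\Phi_1-1|^2=2\Re\big((e^h-1)\Phi_1\big),
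\]
and the right side is $\log(1+w)$ plus the real part of an $H^1$ function.
Hence (\ref{ext}) is at least $\int\log(1+w)\ge\int f$.

For the upper bound, let $\Pi$ be the Poisson integral at height
$\kappa/2$. Put $v=\max(2f-\Pi f,0)$ and $\Phi=e^{-h}$, where now
$h\in H^2$ and $2\Re h=v$. Since $\Phi-1+h\in H^1$,
\[
\int|\Phi-1|^2=\int(e^{-v}-1+v)\le\int v,\qquad
|\Phi(\xi+i\kappa/2)|^2=e^{-(\Pi v)(\xi)} .
\]
The support of $v$ lies in that of $f$, which has length $O(\ell)$. The
Fourier multiplier of $\Pi$ is $e^{-\kappa|x|/2}$, so
$\|f-\Pi f\|_2\le C\|f'\|_2=O(\ell^{1/2})$. By the Cauchy--Schwarz
inequality, $\int v\le\int f+O(\ell)$.

Next, $f'$ has uniformly bounded variation, so that $|\hat f(x)|\le Cx^{-2}$.
This shows that $(I-\Pi)^2f$ is uniformly bounded. Hence
\[
\Pi v\ge\Pi(2f-\Pi f)=f-(I-\Pi)^2f\ge f-C,
\]
and $\int we^{-\Pi v}\le C\int\min(1,w)=O(\ell)$. The claim is proved.

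Now $\int f=(\ell^2-2\kappa\ell\log\ell)/\pi+O(\ell)$, and therefore
\[
F'(\ell)=\sum_j\frac{\lambda\mu_j}{1+\lambda\mu_j}
=\frac{\ell^2}{2\pi^2\kappa}-\frac{\ell\log\ell}{\pi^2}+O(\ell).
\]
Integration gives (\ref{g1}). The two sums in (\ref{g2}) are comparable to
$F'(\ell)$ and to $F'(\ell+1)-F'(\ell)$, respectively.
\qed

All the pieces needed for the formulas of the introduction are now in
place.

\begin{theorem}[Main theorem]\label{mainthm}
Let $a$ and $b$ be as in (\ref{a}) and (\ref{b}), and assume (A) and (B).
Then there is a constant $E$ such that, as $n\to\infty$,
\[
\det\big(T_n(a)+H_n(b)\big)=e^{nV_0}\,n^{\Omega}
\prod_{\kappa_\om>0}D_\om\big(c_\om n^{\kappa_\om}\big)\cdot\big(E+o(1)\big).
\]
We have $E\ne0$ if and only if $T_n(a)+H_n(b)$ is stable with respect to
the norm of $L^2(|a|)$. In that case the cubic law (\ref{cube}) holds.

In particular, $E\ne0$ if $a\ge0$ and the matrices $H_n(b)$ are positive
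semidefinite, or are Hermitian matrices multiplied by a fixed nonreal
number.
\end{theorem}
\proof
The formula and the criterion for $E\ne0$ follow from (\ref{FH}) and
Theorems \ref{loc} and \ref{local}. For $c\notin(-\infty,0]$ and $x\ge0$,
\[
\big|\log|1+cx|-\log(1+x)\big|\le C\min(1,x).
\]
We apply this to $c_\om$, and also to $-c_\om$ if $|\om|=2$. With
$L=\log n$, Proposition \ref{growth} gives
\[
\log\big|D_\om(c_\om n^{\kappa_\om})\big|=|\om|\,\frac{\kappa_\om^2}{6\pi^2}
\big(L^3-3L^2\log L\big)+O(L^2),
\]
which implies (\ref{cube}). In the two cases named last,
\[
\Big|\int a|p|^2dm+H_b[p]\Big|\ge C^{-1}\int a|p|^2dm ,
\]
and so the sequence is stable.
\qed

\section{Real symbols and examples}

Suppose that $a\ge0$ and that $b_k$ is real for $k\ge1$, so that $T_n(a)$
and $H_n(b)$ are Hermitian. Then all $\beta_r$ are imaginary, and we can
take $\nu_{r'}=\nu_r$ and $b_{r',j}=\overline{b_{r,j}}$. Condition (A)
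reduces to $\alpha_r=\alpha_{r'}$ for active $r$. This is automatic if
$a$ is even, which is the case of real symmetric matrices.

The numbers $c_\om$ are real and nonzero. Hence (B) holds for $zb$
whenever $z$ is not real. For real $z$ the determinant may vanish, and we
have the following substitute.

\begin{theorem}\label{real}
Let $a\ge0$ and $b$ be as in (\ref{a}) and (\ref{b}), with $b_k$ real for
$k\ge1$ and $\alpha_r=\alpha_{r'}$ for active $r$. For every nonreal $z$,
formula (\ref{main}) holds for $T_n(a)+zH_n(b)$, with $zc_\om$ in place of
$c_\om$ and with $E\ne0$. The cubic law (\ref{cube}) holds for
$T_n(a)+zH_n(b)$ for all nonreal $z$ and for almost all real $z$.
\end{theorem}
\proof
Only real $z$ remain to be considered. Let $L=\log n$ and
\[
Q_n(z)=\frac{\det(T_n(a)+zH_n(b))}{\det T_n(a)}=\prod_j(1+z\lambda_j),
\]
where the $\lambda_j$ are real and depend on $n$. For each fixed nonreal
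$z$, the main theorem gives
\begin{equation}\label{nr}
\log|Q_n(z)|=\sum_{\kappa_\om>0}\log\big|D_\om(zc_\om n^{\kappa_\om})\big|+O(L).
\end{equation}
The right side is independent of $z$ up to $O(L^2)$. In particular,
\[
\sum_j\min(1,\lambda_j^2)\le C\log|Q_n(2i)/Q_n(i)|=O(L^2).
\]
Next let $\zeta=e^{i\pi/4}$. Then
\[
\log\Big|\frac{Q_n(i)Q_n(-i)}{Q_n(\zeta)Q_n(-\zeta)}\Big|
=\sum_j\eta(\lambda_j),\qquad
\eta(x)=\log\frac{1+x^2}{\sqrt{1+x^4}}\asymp\min(x^2,x^{-2}).
\]
The same identity for the functions $D_\om$, together with (\ref{nr}) and
(\ref{g2}), shows that this sum is $O(L)$. So for fixed $A>1$, only $O(L)$
of the $\lambda_j$ satisfy $1/(2A)\le|\lambda_j|\le2A$.

For real $x$ with $1/A\le|x|\le A$ we have
\[
0\le\log\Big|\frac{Q_n(x+i)}{Q_n(x)}\Big|
=\frac12\sum_{\lambda_j\ne0}\log\big(1+(x+1/\lambda_j)^{-2}\big).
\]
The $\lambda_j$ outside the above range contribute at most
$C\sum_j\min(1,\lambda_j^2)=O(L^2)$. Each of the other $O(L)$ terms is
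$O(L)$, unless $x$ lies within $n^{-2}$ of the corresponding point
$-1/\lambda_j$. The exceptional $x$ form a set of measure $O(Ln^{-2})$.
By the Borel--Cantelli lemma, almost every $x$ is exceptional for only
finitely many $n$. For such $x$ the law (\ref{cube}) carries over from
$z=x+i$ to $z=x$. Finally let $A\to\infty$.
\qed

We end with three examples. The first is the one from the introduction,
$a(t)=|t-1|^2$ and $b_k=1/k$. Here $\alpha=1$, $\nu=0$, $\kappa=2$ and
$c=1$ at the point $1$, and
\[
|M(\xi)|^2=\frac{\pi}{(\xi^2+9/4)\cosh\pi\xi}.
\]
With $D$ given by (\ref{series}) for these data, the main theorem yields
\[
\det\big(T_n(a)+H_n(b)\big)\sim E\,n\,D(n^2),\qquad E>0 .
\]

Next let $a(t)=|t^2+1|^2$ and $b_{k+1}=2\cos(k\pi/2)/(k+1)$. The points
$\pm i$ form one orbit with $c_\om=1/4$, and
$D_\om(\lambda)=D(\lambda)D(-\lambda)$ with the same function $D$. For
nonreal $z$ we get
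\[
\det\big(T_n(a)+zH_n(b)\big)\sim E(z)\,n^2D(zn^2/4)\,D(-zn^2/4),
\qquad E(z)\ne0 .
\]
This agrees with what one finds by separating even and odd indices, which
splits the matrix into two blocks of the type in the first example.

Finally, let $a=1$ and $b_k=k^{\kappa-1}$ with $0<\kappa<1$. Then
\[
\det\big(I+((j+k+1)^{\kappa-1})_{j,k=0}^{n-1}\big)\sim E\det(I+n^\kappa K),
\qquad E>0,
\]
where $K$ is Laptev's operator with kernel $(x+y)^{\kappa-1}$ on
$L^2(0,1)$. The logarithm of either side equals
$\frac{\kappa^2}{6\pi^2}\log^3(n/\log n)+O(\log^2n)$. So the failure of the
Fisher--Hartwig form does not require the Toeplitz symbol to vanish.

\begin{thebibliography}{99}

\bibitem{As} R. Askey, Discussion of Szeg\H o's paper ``Beitr\"age zur
Theorie der Toeplitzschen Formen'', in: G. Szeg\H o, {\em Collected
Papers}, Vol.~1, Birkh\"auser, 1982.

\bibitem{BE1} E. L. Basor and T. Ehrhardt, Asymptotic formulas for
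determinants of a sum of finite Toeplitz and Hankel matrices, {\em Math.
Nachr.} 228 (2001), 5--45; arXiv:math/9809088.

\bibitem{BE2} E. L. Basor and T. Ehrhardt, Asymptotic formulas for the
determinants of symmetric Toeplitz plus Hankel matrices, {\em Oper. Theory
Adv. Appl.} 135 (2002), 61--90.

\bibitem{BE3} E. L. Basor and T. Ehrhardt, Asymptotic formulas for
determinants of a special class of Toeplitz + Hankel matrices, {\em Oper.
Theory Adv. Appl.} 259 (2017), 125--154.

\bibitem{BS} A. B\"ottcher and B. Silbermann, {\em Analysis of Toeplitz
Operators}, 2nd ed., Springer, 2006.

\bibitem{DIK} P. Deift, A. Its and I. Krasovsky, Asymptotics of Toeplitz,
Hankel, and Toeplitz+Hankel determinants with Fisher--Hartwig
singularities, {\em Ann. of Math.} 174 (2011), 1243--1299.

\bibitem{Eh} T. Ehrhardt, A status report on the asymptotic behavior of
Toeplitz determinants with Fisher--Hartwig singularities, {\em Oper. Theory
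Adv. Appl.} 124 (2001), 217--241.

\bibitem{FG} E. Fedele and M. Gebert, On determinants identity minus Hankel
matrix, {\em Bull. Lond. Math. Soc.} 51 (2019), 751--764.

\bibitem{GK} M. Gebert and H. K\"uttler, Szeg\H o-type determinant
asymptotics for generalized Hilbert matrices with edge eigenvalues,
arXiv:2609.00255.

\bibitem{GI} R. Gharakhloo and A. Its, A Riemann--Hilbert approach to
asymptotic analysis of Toeplitz+Hankel determinants, {\em SIGMA} 16 (2020),
100; Part II, {\em Nonlinearity} 39 (2026), 085002.

\bibitem{JS} P. Jacquet and W. Szpankowski, Analytical depoissonization and
its applications, {\em Theoret. Comput. Sci.} 201 (1998), 1--62.

\bibitem{K} M. Kac, Toeplitz matrices, translation kernels and a related
problem in probability theory, {\em Duke Math. J.} 21 (1954), 501--509.

\bibitem{KKN} V. Kazakov, I. Kostov and N. Nekrasov, D-particles, matrix
integrals and KP hierarchy, {\em Nuclear Phys. B} 557 (1999), 413--442.

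\bibitem{L} A. A. Laptev, Spectral asymptotic behavior of a class of
integral operators, {\em Mat. Zametki} 16 (1974), 741--750.

\bibitem{MP} M. Mari\~no and P. Putrov, ABJM theory as a Fermi gas, {\em J.
Stat. Mech.} (2012), P03001.

\bibitem{NVY} F. Nazarov, A. Volberg and P. Yuditskii, Asymptotics of
orthogonal polynomials via the Koosis theorem, arXiv:math-ph/0510012.

\bibitem{O} P. Otte, A Szeg\H o limit theorem related to the Hilbert matrix,
{\em Rocky Mountain J. Math.} 54 (2024).

\bibitem{W} H. Widom, Szeg\H o's limit theorem: the higher-dimensional
matrix case, {\em J. Funct. Anal.} 39 (1980), 182--198.

\end{thebibliography}

\end{document}
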